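\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The best sharpened triangle inequality]{The best form of the Carlen--Frank--Lieb inequality for sums of $N$ functions in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best possible bound on the $L^p$ norm of a sum of $N$ non-negative functions in terms of the parameter $\Gamma_p$ of Carlen, Frank and Lieb, for all $N$ and $p$. We also prove a version that uses the individual norms of the summands and holds, for $p>2$, in the Schatten classes.
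\end{abstract}

\maketitle

\section{Introduction and main theorem}

For $p>1$ the function $x^p$ is superadditive and convex on $[0,\infty)$. Hence non-negative functions $f_1,\dots,f_N$ on a measure space satisfy
\[
\textstyle \sum_j\|f_j\|_p^p\ \le\ \|\sum_j f_j\|_p^p\ \le\ N^{p-1}\sum_j\|f_j\|_p^p .
\]
The first inequality is saturated by functions with disjoint supports. The second, a form of the triangle inequality, is saturated by equal functions. To locate a family between these extremes, Carlen, Frank and Lieb \cite{CFL} introduced
\[
\Gamma_p:=\frac{\big\|\binom N2^{-1}\sum_{i<j}f_if_j\big\|_{p/2}^{p/2}}{\frac1N\sum_j\|f_j\|_p^p}
\]
and proved that for $p>2$
\begin{equation}\label{cfl}
\textstyle\|\sum_jf_j\|_p^p\le\big[1+(N-1)\Gamma_p^{\,r}\big]^{p-1}\sum_j\|f_j\|_p^p ,
\end{equation}
with the reverse inequality for $1<p<2$. Their exponent is
\[
r=r(N,p)=\frac{2N}{(p-1)(2N-1)+1}.
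\]
For $N=3$ and $p\ge3$, the best exponent was found by Chen, de Dios Pont, Ivanisvili, Madrid and Wang \cite{CDIMW}. For $N=2$, Ivanisvili and Mooney \cite{IM} went beyond the question of exponents and found the best \emph{function} of $\Gamma_p$ that can stand on the right side of \eqref{cfl}.

\emph{Our aim is to find this function for every $N$.} We write $\|f\|_p^p=\int|f|^p$ for all $p\neq0$, and always assume $0<\sum_j\|f_j\|_p^p<\infty$. For $f=(f_1,\dots,f_N)$ put
\begin{equation}\label{RG}
\boxed{\ R(f):=\frac{\|\sum_jf_j\|_p^p}{\sum_j\|f_j\|_p^p},\qquad
G(f):=\frac{\|\sum_{i\neq j}f_if_j\|_{p/2}^{p/2}}{\sum_j\|f_j\|_p^p}.\ }
\end{equation}
Then $G=\gamma_N\Gamma_p$, where $\gamma_k:=k^{p/2-1}(k-1)^{p/2}$. Since $R=1$ for $p=1$ and $R=1+G$ for $p=2$, we exclude these two exponents.

Let $p>0$. If $k$ of the functions are equal and the others vanish, then $(R,G)$ is the point $V_k:=(k^{p-1},\gamma_k)$. Next, regard a vector as a family of functions on a one-point space, and let $x_m(t):=(1,\dots,1,t,0,\dots,0)$, with $m$ ones before the entry $t$. For this vector $(R,G)$ equals
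\begin{equation}\label{curve}
C_m(t)=(R_m(t),G_m(t)):=\left(\frac{(m+t)^p}{m+t^p},\ \frac{\big(m(m-1+2t)\big)^{p/2}}{m+t^p}\right).
\end{equation}
As $t$ runs through $[0,1]$, this point moves from $V_m$ to $V_{m+1}$, and $R_m$ is strictly monotone. For $t\ne0,1$, the tangent at $C_m(t)$ passes through $V_{m+1}$ exactly when
\begin{multline}\label{tangency}
\big(m-(m-1)t^{p-1}-t^p\big)\Big(\frac{m+1}{m+t}\Big)^{p-1}\\
=1-t+m(1-t^{p-1})\Big(\frac{m+1}{m-1+2t}\Big)^{p/2-1}.
\end{multline}
We shall see that for $m\ge2$ this equation has at most one root in $(0,1)$, and none if $p\le m+1$. Let $\tau_m$ be this root, or $0$ if there is none, and let $\tau_1:=1$. Define $\Phi_p$ to be the function whose graph consists of
\begin{equation}\label{Phi}
\text{the arcs } C_m([0,\tau_m]) \text{ and the segments } [C_m(\tau_m),V_{m+1}],\quad m=1,2,\dots.
\end{equation}
It does not depend on $N$. For $p>1$ it is an increasing bijection from $[1,\infty)$ to $[0,\infty)$, and we denote its inverse by $F_p$.

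\begin{theorem}[Main Theorem]\label{main}
Let $N\ge2$ and $p>2$. Any $N$ non-negative functions on any measure space satisfy
\begin{equation}\label{range}
\Phi_p(R)\ \le\ G\ \le\ \gamma_N\,\frac{R-1}{N^{p-1}-1}.
\end{equation}
For $p\in(0,1)\cup(1,2)$ both inequalities are reversed. In each case, every pair $(R,G)$ that obeys these bounds, with $R$ between $1$ and $N^{p-1}$, is attained by $N$ step functions on $[0,1]$.

In particular, for $p>2$,
\begin{equation}\label{mainin}
\boxed{\ \textstyle\|\sum_{j=1}^Nf_j\|_p^p\ \le\ F_p(\gamma_N\Gamma_p)\,\sum_{j=1}^N\|f_j\|_p^p ,\ }
\end{equation}
the reverse holds for $1<p<2$, and equality occurs for every value of $\Gamma_p$ in $[0,1]$.
\end{theorem}

Negative $p$ is treated in Theorem~\ref{negative}, and the cases of equality in \eqref{mainin} are found in Theorem~\ref{equality}. Since \eqref{mainin} is attained for every $\Gamma_p$, it implies every valid inequality of the form \eqref{cfl}. We show in Section~\ref{sharp} that for $N\ge3$ it is strictly stronger than all of them, whatever the exponent.

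For $p\le3$ the graph of $\Phi_p$ is one arc followed by the polygon $V_2V_3V_4\cdots$. For $p=4$ one finds $\tau_2=(\sqrt7-2)/3$ and $\tau_m=0$ for $m\ge3$. The following explicit bounds describe $F_p$ completely when $1<p\le3$.

\begin{corollary}[Explicit Bounds]\label{explicit}
Let $N\ge2$ and $p>2$. If $\gamma:=G/\gamma_2\le1$, then
\begin{equation}\label{im}
R\le\left(\Big(\frac{1+\sqrt{1-\gamma^2}}2\Big)^{1/p}+\Big(\frac{1-\sqrt{1-\gamma^2}}2\Big)^{1/p}\right)^p .
\end{equation}
For every integer $m\ge\max\{2,p-1\}$, and without restriction on $G$,
\begin{equation}\label{linear}
R\le m^{p-1}+\frac{(m+1)^{p-1}-m^{p-1}}{\gamma_{m+1}-\gamma_m}\,(G-\gamma_m).
\end{equation}
Both inequalities are reversed for $1<p<2$.
\end{corollary}

Like \eqref{cfl}, Theorem~\ref{main} sees the norms $a_j=\|f_j\|_p$ only through $\sum_ja_j^p$. Our second theorem uses them individually, and it does not require the summands to commute. Given $a_1,\dots,a_N>0$, $p>1$ and $c\ge\min_ja_j$, put
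\begin{equation}\label{bw}
b_j:=\max\{a_j,c\},\qquad w_j:=(a_j/b_j)^p .
\end{equation}
As $c$ increases, $\sum_jw_jb_j$ decreases strictly and continuously from $\sum_ja_j$ to $0$.

\begin{theorem}[Individual Norms and Operators]\label{weighted}
Let $p>2$, and let $A_1,\dots,A_N$ be either non-negative functions in $L^p$ or positive semidefinite operators in the Schatten class $S_p$, with $a_j=\|A_j\|_p>0$. Choose $c$ so that $\sum_jw_jb_j=\|\sum_jA_j\|_p$. Then
\begin{equation}\label{weightedin}
\boxed{\ \textstyle\|\sum_jA_j\|_p^2\ \le\ \sum_jw_jb_j^2+\|\sum_{i\ne j}A_iA_j\|_{p/2}.\ }
\end{equation}
For functions, the reverse inequality holds when $1<p<2$.
\end{theorem}

To read this for $p>2$ as a bound on the norm of the sum, let $c$ decrease from $(\sum_ja_j^p)^{1/p}$ to $\min_ja_j$. Then $\sigma:=\sum_jw_jb_j$ increases from $(\sum_ja_j^p)^{1/p}$ to $\sum_ja_j$. At the same time $e:=\sigma^2-\sum_jw_jb_j^2$ increases from $0$ to $\sum_{i\ne j}a_ia_j$, because $de/d\sigma=2\sigma-\frac{p-2}{p-1}c>0$. The theorem says that $\|\sum_{i\neq j}A_iA_j\|_{p/2}\le e$ implies $\|\sum_jA_j\|_p\le\sigma$. Thus it sharpens Minkowski's inequality for every choice of the norms.

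For operators, define $R$ and $G$ by \eqref{RG} with Schatten norms, and put $\Gamma_p=G/\gamma_N$. One still has $R\ge1$ \cite{M}. Let
\[
\phi_p(R):=R\,\big(1-R^{-1/(p-1)}\big)^{p/2},
\]
so that $\phi_p(k^{p-1})=\gamma_k$ for all real $k\ge1$.

\begin{corollary}[Schatten Classes]\label{schatten}
For $p>2$, positive semidefinite operators in $S_p$ satisfy $G\ge\phi_p(R)$. Consequently \eqref{cfl} holds for them with $r=r(N,p)$.
\end{corollary}

We shall see that $\phi_p$ is the best continuous function that serves here for all $N$. So the optimal bounds for functions and for operators are different, although they agree at the points $V_k$.

\section{Proof of Theorem~\ref{main}}

Throughout this section $p\notin\{0,1,2\}$ and $\eps:=\sgn(p-2)$. Vectors are non-zero and have non-negative entries. When $p<0$, all entries and all values of functions are required to be positive and finite.

We begin with a change of measure, in the spirit of \cite{CFIL,IM,CDIMW}. If $\mu$ is the underlying measure, then
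\begin{equation}\label{average}
(R,G)(f)=\int(R,G)(f(\omega))\,d\nu(\omega),\qquad d\nu:=\frac{\sum_jf_j^p}{\sum_j\|f_j\|_p^p}\,d\mu ,
\end{equation}
and $\nu$ is a probability measure. Conversely, every convex combination $\sum_i\theta_i(R,G)(x^{(i)})$ is attained on $[0,1]$: normalize $\sum_j(x_j^{(i)})^p=1$ and let $f=x^{(i)}$ on an interval of length $\theta_i$. We must therefore find the convex hull of the points $(R,G)(x)$ coming from vectors. The first lemma identifies the boundary of this set of points.

\begin{lemma}\label{compare}
Let $x,y$ be vectors with $N$ entries such that $\sum x_j=\sum y_j$ and $\sum x_j^p=\sum y_j^p$. Suppose that $x$ is not a permutation of $y$.
\begin{enumerate}
\item[(a)] If $p>0$ and $y=x_m(t)$ with $1\le m\le N-1$ and $0\le t\le1$, then $\eps\sum x_j^2<\eps\sum y_j^2$.
\item[(b)] If $y=x_{N-1}(t)$ with $t\ge1$, then $\eps\sum x_j^2>\eps\sum y_j^2$.
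\end{enumerate}
\end{lemma}

\begin{proof}
Assume $x_1\ge\dots\ge x_N$ and let $D(s):=\#\{j:x_j>s\}-\#\{j:y_j>s\}$. This is a non-zero step function, and
\[
\sum x_j^q-\sum y_j^q=q\int_0^\infty s^{q-1}D(s)\,ds,\qquad q\in\{1,2,p\}.
\]
Hence $D$ is orthogonal to $1$ and to $s^{p-1}$. It changes sign at least twice, since otherwise $D$ or some $(s^{p-1}-s_1^{p-1})D$ would have one sign and integral zero.

In case (a) let $s_0:=\min\{x_{m+1},1\}$. For $0<s<1$, either $m$ or $m+1$ entries of $y$ exceed $s$. So $D\ge0$ on $(0,s_0)$, $D\le0$ on $(s_0,1)$ and $D\ge0$ on $(1,\infty)$. In case (b) let $s_0:=\max\{x_1,1\}$. Then $D\le0$ on $(0,1)$, $D\ge0$ on $(1,s_0)$ and $D\le0$ on $(s_0,\infty)$. As there are two sign changes, $s_0\notin\{0,1\}$ in both cases.

Choose $\alpha,\beta$ so that $\ell(s):=s-\alpha-\beta s^{p-1}$ vanishes at $s_0$ and at $1$. Then $\beta(p-1)>0$, so $\eps\ell$ is strictly concave. It is positive between $s_0$ and $1$ and negative outside. Both claims now follow from $\sum x_j^2-\sum y_j^2=2\int\ell D$.
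\end{proof}

We next compute the curvature of $C_m$ for $t>0$, $t\ne1$. Write $P=m+t^p$, $S=m+t$ and $L=m-1+2t$. Then
\begin{equation}\label{deriv}
\begin{split}
R_m'&=pm\,P^{-2}S^{p-1}(1-t^{p-1}),\\
G_m'&=pm\,P^{-2}(mL)^{p/2-1}\big(m-(m-1)t^{p-1}-t^p\big).
\end{split}
\end{equation}
This gives the monotonicity statements of the introduction. The tangent at $C_m(t)$ is the line
\[
\frac{m-(m-1)t^{p-1}-t^p}{S^{p-1}}\,R=1-t+\frac{1-t^{p-1}}{(mL)^{p/2-1}}\,G,
\]
and inserting $V_{m+1}$ gives \eqref{tangency}. Furthermore, $R_m'G_m''-G_m'R_m''$ is $m^{p/2}P^{-3}$ times the Wronskian of $P,S^p,L^{p/2}$. This Wronskian is $p^2S^{p-2}L^{p/2-2}$ times
\[
\det\begin{pmatrix}m+t^p&S^2&L^2\\ t^{p-1}&S&L\\ (p-1)t^{p-2}&p-1&p-2\end{pmatrix}=-m(p-1)(p-2)\,W_m(t),
\]
where
\[
W_m(t):=L\,\frac{1-t^{p-2}}{p-2}-S\,\frac{1-t^{p-1}}{p-1}=\int_t^1s^{p-3}(L-Ss)\,ds .
\]
Since $R_m'$ has the sign of $p(p-1)(1-t)$, we conclude that along $C_m$
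\begin{equation}\label{curv}
\sgn\frac{d^2G}{dR^2}=\sgn\big[p(p-2)(t-1)W_m(t)\big].
\end{equation}

\begin{lemma}\label{signs}
\begin{enumerate}
\item[(a)] $W_1(t)$ has the sign of $p(t-1)$.
\item[(b)] If $p>0$, then $W_m>0$ on $(1,\infty)$.
\item[(c)] Let $m\ge2$. If $0<p\le m+1$, then $W_m>0$ on $(0,1)$. If $p>m+1$, there is $t_0\in(0,1)$ with $W_m<0$ on $(0,t_0)$ and $W_m>0$ on $(t_0,1)$.
\item[(d)] If $m\ge2$ and $p<0$, there is $t_0>1$ with $W_m>0$ on $(1,t_0)$ and $W_m<0$ on $(t_0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiation gives $W_m(1)=W_m'(1)=0$ and $W_m''=t^{p-4}Q$, where
\[
Q(t)=(m-1)\big(1+(p-2)(t-1)\big)+pt(t-1).
\]
This proves (a). Part (b) follows because $W_m-W_1=(m-1)\int_t^1s^{p-3}(1-s)\,ds\ge0$.

For (c), suppose first that $p\le3$. Both $s^{p-3}$ and $L-Ss$ are non-increasing in $s\in[t,1]$, and the second has mean value $\frac12(1-t)(m-2+t)>0$. Chebyshev's integral inequality gives $W_m(t)>0$. If $p>3$, then $Q(0)<0<Q(1)$, so the quadratic $Q$ has exactly one root $t_1$ in $(0,1)$. On $[t_1,1)$ the function $W_m$ is strictly convex, hence positive. On $[0,t_1]$ it is strictly concave, and the claim follows from
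\[
W_m(0)=\frac{m+1-p}{(p-1)(p-2)}.
\]

In (d), $Q$ decreases on $[1,\infty)$ from $m-1>0$ to $-\infty$. So $W_m$ is at first strictly convex and positive, and afterwards strictly concave. It does become negative, since $W_m(t)/t\to p/((p-1)(p-2))<0$.
\end{proof}

Thus each arc has at most one inflection point, and the next lemma gives its convex hull.

\begin{lemma}\label{envelope}
Let $g$ be continuous on $[a,b]$ and $C^2$ on $(a,b)$. Suppose that $g''>0$ on $(a,d)$ and $g''<0$ on $(d,b)$, where $a\le d<b$. There is at most one $c\in(a,b)$ at which the tangent passes through $(b,g(b))$, and such a $c$ lies in $(a,d)$. Put $c=a$ if there is none. The graph of the greatest convex minorant of $g$ consists of the graph of $g$ over $[a,c]$ and the chord over $[c,b]$. This chord is strictly below $g$ on $(c,b)$.
\end{lemma}

\begin{proof}
For $u\in(a,b)$ let $\Delta(u):=g(b)-g(u)-g'(u)(b-u)$. Strict concavity gives $\Delta(u)<0$ for $u\ge d$, while $\Delta'(u)=-g''(u)(b-u)<0$ for $u<d$. So $\Delta$ has at most one zero, and $\Delta<0$ on $(c,b)$. The slope $(g(b)-g(u))/(b-u)$ has derivative $\Delta(u)/(b-u)^2$, and hence decreases strictly on $[c,b)$. This says that $g$ is strictly above the chord. The function described is therefore a minorant. It is convex because the chord is tangent at $c$ when $c>a$, and no convex minorant can exceed it.
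\end{proof}

It remains to fit the pieces together. For this we use the smooth curve $\phi_p$, which is implicit in the proof in \cite{CFL}.

\begin{lemma}\label{pointwise}
Let $p>0$. For $m\geq 2$, equation \eqref{tangency} has at most one root in $(0,1)$, and none if $p\le m+1$. The function $\eps\Phi_p$ is convex, and the maximal segments in its graph are those in \eqref{Phi} with $m\ge2$. Every vector $x$ with $N$ entries satisfies
\begin{equation}\label{point}
\eps G(x)\ge\eps\Phi_p(R(x)).
\end{equation}
Equality holds exactly for the multiples of permutations of $x_m(t)$ with $m\le N-1$ and $t\in[0,\tau_m]\cup\{1\}$.
\end{lemma}

\begin{proof}
Let $g$ be the function whose graph is the union of the arcs $C_m([0,1])$, and let $I_m$ be the closed interval with endpoints $m^{p-1}$ and $(m+1)^{p-1}$. By \eqref{curv}, $\eps g''$ has the sign of $-W_m$ inside $I_m$. Thus $\eps g$ is strictly convex on $I_1$. For $m\ge2$ and $p\le m+1$ it is strictly concave on $I_m$, so no interior tangent passes through $V_{m+1}$. For $m\ge2$ and $p>m+1$, Lemma~\ref{envelope} applies by Lemma~\ref{signs}(c). This proves the first assertion. It also shows that on each $I_m$, the function $\eps\Phi_p$ is the greatest convex minorant of $\eps g|_{I_m}$, and that the two agree only for $t\in[0,\tau_m]\cup\{1\}$.

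Given $x$, the number $R(x)$ lies between $1$ and $N^{p-1}$, so it equals $R_m(t)$ for some $m\le N-1$ and $t\in[0,1]$. Rescale $x$ so that $\sum x_j=m+t$. Since $\sum_{i\ne j}x_ix_j=(\sum x_j)^2-\sum x_j^2$, Lemma~\ref{compare}(a) gives $\eps G(x)\ge\eps g(R(x))$, with equality only for permutations of $x_m(t)$. This proves \eqref{point} with its cases of equality.

To prove convexity, take any vector with $\sum x_j=1$ and put $z:=R(x)^{-1/(p-1)}$. The numbers $z$ and $\sum x_j^2$ are the power means of orders $p-1$ and $1$ of the positive entries $x_j$, with weights $x_j$. Therefore $\eps\sum x_j^2\le\eps z$, that is,
\begin{equation}\label{smooth}
\eps G(x)\ge\eps\phi_p(R(x)),
\end{equation}
with equality only if the positive entries are all equal. In particular $\eps g\ge\eps\phi_p$. With $z=R^{-1/(p-1)}\in(0,1)$ one computes
\[
\phi_p''(R)=\frac{p(p-2)}{4(p-1)^2}\,\frac{z(2-z)(1-z)^{p/2-2}}{R},
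\]
so $\eps\phi_p$ is strictly convex. Hence $\eps\Phi_p\ge\eps\phi_p$ on each $I_m$, with equality at the endpoints. At $R=m^{p-1}$, $m\ge2$, the one-sided derivatives therefore satisfy
\begin{equation}\label{corner}
(\eps\Phi_p)'_-\le\eps\phi_p'\le(\eps\Phi_p)'_+ ,
\end{equation}
and $\eps\Phi_p$ is convex on its whole domain.

Finally, two segments in \eqref{Phi} can meet at $V_m$ only if $\tau_m=0$. The segment over $I_m$ is then a chord of $\phi_p$, so one inequality in \eqref{corner} is strict and the two slopes differ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{average}, \eqref{point} and Jensen's inequality,
\begin{equation}\label{jensen}
\eps G(f)\ge\int\eps\Phi_p\big(R(f(\omega))\big)\,d\nu\ge\eps\Phi_p(R(f)).
\end{equation}
This is the first bound in \eqref{range}.

For the second, let $t$ run from $1$ to $\infty$. Then $C_{N-1}(t)$ runs from $V_N$ to $V_1=(1,0)$ along the graph of a function $g_*$. By \eqref{curv} and Lemma~\ref{signs}(b), $\eps g_*$ is convex. Together with Lemma~\ref{compare}(b), this gives for every vector with $R(x)\ne1$
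\[
\eps G(x)\le\eps g_*(R(x))\le\eps\gamma_N\frac{R(x)-1}{N^{p-1}-1}.
\]
If $R(x)=1$, then $x$ has one non-zero entry and $G(x)=0$, so the same bound holds. Now integrate with respect to $\nu$.

By the remark after \eqref{average}, step functions attain the convex hull of the arcs $C_m([0,1])$, $m\le N-1$. This hull contains the graph of $\Phi_p$ from $V_1$ to $V_N$ and the segment $[V_1,V_N]$, and hence the region between them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{explicit}]
If $G\le\gamma_2$, then $G=G_1(t)$ for some $t\in[0,1]$, and $\gamma=2t^{p/2}/(1+t^p)$. The right side of \eqref{im} is then $R_1(t)=F_p(G)$. For $m\ge\max\{2,p-1\}$ we have $\tau_m=0$, so the line through $V_m$ and $V_{m+1}$ supports the graph of $\Phi_p$. This gives \eqref{linear}.
\end{proof}

The same lemmas settle negative exponents.

\begin{theorem}\label{negative}
Let $p<0$ and $m=N-1$. If $N\ge3$, then \eqref{tangency} has exactly one root $\tau>1$. If $N=2$, put $\tau=1$. Let $\Phi_{p,N}$ be the function on $(0,N^{p-1}]$ whose graph consists of $C_m([\tau,\infty))$ and the segment $[C_m(\tau),V_N]$. Then any $N$ positive functions satisfy
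\[
(1-1/N)^{p/2}R\le G\le\Phi_{p,N}(R).
\]
Every pair with $0<R\le N^{p-1}$ and $(1-1/N)^{p/2}R<G\le\Phi_{p,N}(R)$ is attained.
\end{theorem}

\begin{proof}
Convexity of $x^p$ gives $R\le N^{p-1}$. The lower bound follows from $\sum_{i\ne j}x_ix_j\le(1-1/N)(\sum x_j)^2$.

For $t\ge1$ the curve $C_m$ now runs from $V_N$ to $(0,0)$ along the graph of a function $g_*$, and Lemma~\ref{compare}(b) gives $G(x)\le g_*(R(x))$. By \eqref{curv}, $g_*''$ has the sign of $W_m$. So $g_*$ is concave if $N=2$. If $N\ge3$, Lemma~\ref{envelope} applies to $-g_*$ by Lemma~\ref{signs}(d). The point of tangency exists, because $G_m(t)/R_m(t)\to\infty$ as $t\to\infty$, so that the chord from $(0,0)$ to $V_N$ does not majorize $g_*$. Thus $\Phi_{p,N}$ is a concave majorant of $g_*$, and Jensen's inequality gives the upper bound.

The convex hull of $C_m([1,\infty))$ contains the graph of $\Phi_{p,N}$ and the segments $[C_m(t),V_N]$. These tend to $[(0,0),V_N]$ as $t\to\infty$, which proves the last assertion.
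\end{proof}

\section{Proof of Theorem~\ref{weighted}}

The argument refines the use of H\"older's inequality in \cite{CFL}. We linearize that step, with a separate parameter for each summand.

\begin{proof}
Let $T:=\sum_jA_j$ and $E:=\sum_{i\ne j}A_iA_j=T^2-\sum_jA_j^2$. By scaling we may assume $\|T\|_p=1$. For functions, $\Tr$ will mean the integral over $\{T>0\}$.

Let $p>2$. Bernoulli's inequality $y^{p-1}\ge(p-1)y-(p-2)$, with $y=x/(bs)$, gives
\begin{equation}\label{bern}
(p-1)s^{p-2}x^2\le b^{2-p}x^p+(p-2)\,b\,s^{p-1}x\qquad(x,s\ge0,\ b>0),
\end{equation}
the case $s=0$ being trivial. Put $u_j:=\Tr T^{p-1}A_j$. Since $b_j^{2-p}a_j^p=w_jb_j^2$, we obtain
\begin{equation}\label{klein}
(p-1)\Tr T^{p-2}A_j^2\le w_jb_j^2+(p-2)\,b_ju_j .
\end{equation}
For functions this follows by integrating \eqref{bern}. For operators we argue as in the usual proof of Klein's inequality. Take orthonormal eigenbases $(e_k)$ of $T$ and $(\psi_l)$ of $A_j$, with eigenvalues $s_k$ and $x_l$. Apply \eqref{bern} to $(s_k,x_l)$, multiply by $|\langle e_k,\psi_l\rangle|^2$, and sum over $k$ and $l$.

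We have $\sum_ju_j=1=\sum_jw_jb_j$, and $u_j\le a_j$ by H\"older's inequality. Moreover $a_j=w_jb_j$ whenever $b_j>c$. Hence
\begin{equation}\label{fill}
\sum_jb_ju_j=c+\sum_j(b_j-c)u_j\le c+\sum_j(b_j-c)w_jb_j=\sum_jw_jb_j^2 .
\end{equation}
Summing \eqref{klein} now gives $\sum_j\Tr T^{p-2}A_j^2\le\sum_jw_jb_j^2$. By H\"older's inequality again,
\begin{equation}\label{last}
\|E\|_{p/2}\ge\Tr T^{p-2}E=1-\sum_j\Tr T^{p-2}A_j^2\ge1-\sum_jw_jb_j^2 .
\end{equation}

Now let $1<p<2$ and consider functions. Then \eqref{bern} (for $s>0$) and \eqref{klein} are reversed. Inequality \eqref{fill} is unchanged, but it is multiplied by $p-2<0$. So the last inequality in \eqref{last} is reversed. So is the first, by Jensen's inequality for the function $E/T^2$ and the probability measure $T^p\,d\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{schatten}]
For the first claim, discard zero summands and normalize $\|T\|_p=1$. The power mean inequality with weights $w_jb_j$ gives
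\[
\textstyle\sum_jw_jb_j^2\le\big(\sum_jw_jb_j^p\big)^{1/(p-1)}=R^{-1/(p-1)},
\]
so \eqref{last} yields $G=R\|E\|_{p/2}^{p/2}\ge\phi_p(R)$.

Write $R=k^{p-1}$ and $k=1+(N-1)y$. By the arithmetic-geometric mean inequality, $k/N\ge y^{(N-1)/N}$. Therefore
\[
\Gamma_p\ge\gamma_k/\gamma_N=(k/N)^{p/2-1}y^{p/2}\ge y^{1/r(N,p)},
\]
which is \eqref{cfl}.
\end{proof}

\section{Sharpness of the Inequalities}\label{sharp}

\begin{theorem}\label{equality}
Let $p>0$, $p\ne1,2$. Then $G(f)=\Phi_p(R(f))$ if and only if there are $m\le N-1$ and a set $J$, either a single point of $[0,\tau_m]$ or the set $\{\tau_m,1\}$, with the following property. For almost every $\omega$, the vector $f(\omega)$ is a non-negative multiple of a permutation of $x_m(t)$ for some $t\in J$.
\end{theorem}

\begin{proof}
The second inequality in \eqref{jensen} is an equality exactly when $R(f(\omega))$ is $\nu$-almost everywhere constant, or lies $\nu$-almost everywhere in one interval on which $\Phi_p$ is affine. The first is an equality exactly when \eqref{point} is one $\nu$-almost everywhere. Lemma~\ref{pointwise} translates these two conditions into the stated one.
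\end{proof}

\begin{remark}\label{norms}
Unless one function is much larger than the average, knowing the individual norms does not improve \eqref{mainin}. To make this precise, write a point of the graph of $\Phi_p$ as $\theta C_m(t)+(1-\theta)V_{m+1}$, where $m\le N-1$ and either $\theta=1$, $t\le\tau_m$, or $0\le\theta\le1$, $t=\tau_m$. Put
\[
h:=\frac{\theta}{m+t^p}+\frac{1-\theta}{m+1}\in\Big[\frac1{m+1},\frac1m\Big].
\]
Given $\pi_j\ge0$ with $\sum_j\pi_j=1$, \emph{this point is attained with $\|f_j\|_p^p=\pi_j$ if and only if $\max_j\pi_j\le h$.}

Indeed, Theorem~\ref{equality} gives $\pi_j=\int f_j^p(\sum_if_i^p)^{-1}d\nu\le h$. Conversely, the step functions built from $x_m(t)$ and $x_m(1)$ have $\pi=(h,\dots,h,1-mh,0,\dots,0)$. The permutations of this vector are the extreme points of the set $\{0\le\pi_j\le h,\ \sum\pi_j=1\}$. Every point of this set is obtained by placing permuted copies of these step functions on disjoint intervals of suitable lengths.
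\end{remark}

We now compare \eqref{mainin} with \eqref{cfl} for $N\ge3$ and $r>0$. At the point $V_{N-1}$ one has $\Gamma_p=(\frac{N-1}N)^{p/2-1}y^{p/2}$ with $y=\frac{N-2}{N-1}$. For $p>2$, \eqref{cfl} therefore requires $y\le\Gamma_p^r<y^{rp/2}$, and so $r<2/p$. In the same way, the reverse inequality for $1<p<2$ requires $r>2/p$. On the other hand, \eqref{curve} with $m=1$ gives
\[
F_p(G)-1\sim\tfrac p2\,G^{2/p}\qquad(G\to0).
\]
So no valid inequality of the form \eqref{cfl} has the correct order for small $\Gamma_p$.

For a numerical example take $N=3$, $p=4$ and $\Gamma_4=1/12$. The bound on $R$ from \cite{CFL} is about $5.71$. The best exponent, from \cite{CDIMW}, gives about $5.50$. The true maximum is $F_4(1)=\frac52+\sqrt6\approx4.95$.

\begin{theorem}
Let $p>1$, $p\ne2$, and let $a_1,\dots,a_N>0$ and $c\ge\min_ja_j$ be given. There are functions with these data for which \eqref{weightedin} is an equality if and only if $\sum_jw_j$ is an integer.
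\end{theorem}

\begin{proof}
Suppose $\sum_jw_j=k$ is an integer. Lay arcs $\Omega_j$ of lengths $w_j\le1$ end to end on $\mathbb R/\mathbb Z$, and let $f_j=b_j1_{\Omega_j}$. Then $\|f_j\|_p=a_j$. Almost every point lies in exactly $k$ arcs, including all those with $b_j>c$. So $\sum f_j$ and $\sum f_j^2$ are constant, equal to $\sum w_jb_j$ and $\sum w_jb_j^2$, and equality holds.

Conversely, normalize $\|T\|_p=1$. Equality in \eqref{bern} forces $f_j=b_jT1_{\Omega_j}$ for sets $\Omega_j$, which have measure $w_j$ with respect to $T^pd\mu$. Those with $b_j>c$ have full measure. Since $\sum b_j1_{\Omega_j}=1$, the integer-valued function $\sum1_{\Omega_j}$ is constant, and its value is $\sum w_j$.
\end{proof}

Thus, for any given norms, \eqref{weightedin} is attained at $N$ values of $c$. The first corresponds to disjoint supports and the last to equality in Minkowski's inequality.

For operators the restriction to integers disappears.

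\begin{theorem}\label{opsharp}
Let $p>2$. For every rational $k\ge1$ there are finitely many positive semidefinite matrices with $R=k^{p-1}$ and $G=\phi_p(R)$. If $N\ge5$ and $k(N-k)\ge N$, then $N$ matrices suffice.
\end{theorem}

\begin{proof}
Suppose that orthogonal projections $\Pi_j$ on $\mathbb C^d$ sum to $kI$. Then $\sum\|\Pi_j\|_p^p=kd$ and $\sum_{i\ne j}\Pi_i\Pi_j=(k^2-k)I$, so $(R,G)=(k^{p-1},\gamma_k)$. For $k=n/d$, take the projections onto the vectors $(1,\zeta^j,\dots,\zeta^{(d-1)j})$, $1\le j\le n$, with $\zeta=e^{2\pi i/n}$.

The last assertion follows from a theorem of Kruglyak, Rabanovich and Samoilenko \cite{KRS}: if $N\ge5$ and $k$ is rational with $|2k-N|\le\sqrt{N^2-4N}$, then $kI$ is a sum of $N$ orthogonal projections in some finite dimension.
\end{proof}

Hence $\phi_p$ is the largest continuous function that can appear in Corollary~\ref{schatten} for all $N$. Since \eqref{smooth} is strict for $x=(1,t)$ with $0<t<1$, the case $k=3/2$ shows that Theorem~\ref{main} fails for three $2\times2$ matrices.

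\begin{remark}
For operators even the exponent $r(N,p)$ is close to optimal. Let $p>2$, let $\zeta=e^{2\pi i/N}$, and let $A_j$ be the projection onto $(\sqrt{1-\delta},\sqrt\delta\,\zeta^j)$. Then $T=N\operatorname{diag}(1-\delta,\delta)$ and $E=T^2-T$. As $\delta\to0$,
\[
R=N^{p-1}\big(1-p\delta+o(\delta)\big),\qquad\Gamma_p=1-\frac{p(2N-1)}{2(N-1)}\,\delta+o(\delta).
\]
So \eqref{cfl} can hold for matrices only if $r\le 2N/((p-1)(2N-1))$. The denominator of $r(N,p)$ can therefore be lowered by at most $1$.
\end{remark}

We have not determined the optimal bound for every choice of the individual norms, nor the optimal bound for a fixed number of operators at every value of $R$.

\section{Related Results}

The subject goes back to Carbery \cite{C}, who proposed refinements of the triangle inequality involving $\|fg\|_{p/2}$. His strongest proposal for two functions follows from the theorem of Carlen, Frank, Ivanisvili and Lieb \cite{CFIL}, which is \eqref{cfl} for $N=2$ with $r=2/p$. The optimal two-function inequality of \cite{IM} is \eqref{im} for $N=2$. The first arc of $\Phi_p$ is therefore due to Ivanisvili and Mooney, as is the approach through envelopes. Corollary~\ref{explicit} shows that their bound remains valid for any number of functions as long as $G\le\gamma_2$.

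For $N\ge3$, the vectors $x_{N-1}(t)$ appear in \cite{CFL} as trial functions that limit the exponent $r$. In \cite{CDIMW} the resulting value
\[
r=\frac{2\ln2}{(p-2)\ln3+2\ln2}
\]
is proved to be admissible for $N=3$ and $p\ge3$. By the last remark, that inequality does not extend to matrices when $p\ge7$. Aghajani and Kinnunen \cite{AK} gave estimates independent of $N$, which for $p\ge2$ have the form $R\le1+c_pR^{1-2/p}G^{2/p}$. Theorem~\ref{main} contains every valid relation between $R$ and $G$, and hence these as well.

Lemma~\ref{compare} is known in information theory for positive exponents, where it describes the joint range of two R\'enyi entropies; see Harremo\"es and Tops{\o}e \cite{HT}, Harremo\"es \cite{H}, and Sakai and Iwata \cite{SI}. Sakai and Iwata also pass to convex hulls, in different coordinates, in order to compare conditional entropies. Our proof of the lemma uses the classical method of counting sign changes \cite{KN}.

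Carbery's questions were posed for Schatten classes. A sharp inequality for many operators, in terms of his matrix of almost orthogonality coefficients, was proved by Chen, Ivanisvili, Madrid and Wang \cite{CIMW}. Theorem~\ref{weighted} uses different information, namely the norms of the summands and the single number $\|\sum_{i\ne j}A_iA_j\|_{p/2}$.

\end{document}
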